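# Energy evaporation in a binary collision model: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basile, Benedetto, Bertini and Caglioti proved that a Kac-like walk with discrete energies can follow a macroscopic path that loses energy, at the finite exponential cost predicted by their rate function. We give a short elementary proof. We empty the energy levels one at a time, each at constant speed. The collisions then occur in a prescribed order, and their probability is given, up to a holding-time factor, by ratios of factorials. No kinetic equation, change of measure, martingale or propagation of chaos is needed.

## 1. Setting and results

### The model

We follow [1]. There are $N$ particles with energies $\eta_1,\dots,\eta_N\in\mathbb N=\{0,1,\dots\}$. Each unordered pair, at rate $1/N$, replaces its energies $(x,y)$ by $(\ell,x+y-\ell)$, with $\ell$ uniform in $\{0,\dots,x+y\}$. The collision kernel is
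$$
B(x,y,x',y')=\frac{1}{x+y+1}\,\mathbf 1_{x+y=x'+y'}\,\mathbf 1_{\{x,y\}\ne\{x',y'\}}.
$$
In accordance with this kernel, an update counts as a *collision* when it changes the unordered pair of energies.

Fix $T>0$ and a mean energy $e>0$. The *empirical measure* is $\pi^N_t=\frac1N\sum_i\delta_{\eta_i(t)}$. The *empirical flow* $Q^N$ gives mass $1/N$ to each collision $(t;x,y,x',y')$ with $t\le T$, symmetrized in $(x,y)$ and in $(x',y')$.

The pair $(\pi^N,Q^N)$ takes values in $D([0,T];\mathscr P_e)\times\mathscr M$. Here $\mathscr P_e$ is the set of probabilities on $\mathbb N$ with mean, or *energy*, at most $e$, and $\mathscr M$ is the set of finite measures on $[0,T]\times\mathbb N^4$ with the above symmetries. Both carry the weak topology, and $D$ carries the Skorokhod topology. On $\mathscr P_e$, weak, pointwise and $\ell^1$ convergence coincide.

A *path* is a pair $(\pi,Q)$ satisfying the balance equation, which in integrated form reads
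$$
\pi_t=\pi_0+\int_{[0,t]\times\mathbb N^4}(\delta_{x'}+\delta_{y'}-\delta_x-\delta_y)\,dQ .
$$
Put $Q^\pi(dt;x,y,x',y')=\frac12\pi_t(x)\pi_t(y)B(x,y,x',y')\,dt$. If $\pi$ is continuous and $dQ=\rho\,dQ^\pi$, set
$$
J(\pi,Q)=\int(\rho\log\rho-\rho+1)\,dQ^\pi ,
$$
and otherwise set $J=\infty$.

The initial law is $\mu_{N,e}=m^{\otimes N}(\,\cdot\mid\sum_i\eta_i=\lfloor Ne\rfloor)$. As in [1], one of the following holds.

* The law $m$ is the point mass $\delta_e$. We then put $m_e=m$.
* The law $m$ has span one (the lattice condition of the local limit theorem), and a tilt $m_e(x)\propto \exp(\gamma_ex)\,m(x)$ has mean $e$. Here $\gamma_e<\gamma^*:=\sup\{\gamma:\sum_x \exp(\gamma x)m(x)<\infty\}$.

The rate function is $I(\pi,Q)=H_e(\pi_0)+J(\pi,Q)$, where
$$
H_e(p)=\operatorname{Ent}(p\mid m_e)+(\gamma^*-\gamma_e)\Big(e-\sum_x x\,p(x)\Big)
$$
and $\infty\cdot0=0$. For a point mass the second term is omitted. We use only that $H_e(m_e)=0$.

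**Theorem 1** ([1, Theorem 1.2]). *For each $t^*\in(0,T)$ there is a path $(f,Q)$ such that $f_t$ has energy $e$ for $t<t^*$ and energy less than $e$ for $t\ge t^*$, the rate $I(f,Q)$ is finite, and*
$$
\liminf_{N\to\infty}\frac1N\log\mathbb P^N_{\mu_{N,e}}\big((\pi^N,Q^N)\in\mathcal O\big)\ge-I(f,Q)
$$
*for every open set $\mathcal O\ni(f,Q)$.*

### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It solves an infinite nonlinear system, a modified Boltzmann equation, proves three decay estimates and energy conservation for it, and applies a singular time change. It then tilts the dynamics and invokes propagation of chaos for the tilted process. Martingale and uniform integrability estimates give convergence of the flow and of the relative entropy. An abstract entropy lemma and an approximation argument finish the proof.

For related models, lower bounds on restricted classes of paths were proved in [3, 4]. Heydecker [4, Corollary 1.4] showed by time reversal that energy loss in Kac's continuous model is not superexponentially unlikely, without identifying the rate. The rate of energy-increasing solutions for hard spheres was found in [2]. Large deviations with gelation, the analogous phenomenon in coagulation, are studied in [7, 8].

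### What is new

The new ingredients are an explicit path, along which only one type of collision is active at any time, and a direct evaluation of its probability. They replace all the analytic and stochastic estimates listed above, and give the following statement.

**Theorem 2.** *Let $g$ be any probability on $\mathbb N$ with mean $e$, and let $t^*\in(0,T)$. There is a path $(f,Q)$ with the following properties.*

1. *$f_0=g$, the energy of $f_t$ is $e$ for $t<t^*$, and $f_t=\delta_0$ for $t\ge t^*$.*
2. *$J(f,Q)$ is finite, and is given by formula (4) below.*
3. *Let $\eta^N$ be deterministic initial configurations, of total energy at most $Ne$, whose empirical measures converge to $g$. Then for every open set $\mathcal O\ni(f,Q)$,*
$$
\liminf_{N\to\infty}\frac1N\log\mathbb P^N_{\eta^N}\big((\pi^N,Q^N)\in\mathcal O\big)\ge-J(f,Q).
$$

Our path differs from the one in [1], but like that one it loses all its energy at time $t^*$. Two ideas are taken from [1]: merging particles of equal energy, and stopping the path shortly before $t^*$. Reading a Poisson-type cost off factorials is classical; see the discussion in [4, §1].

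Theorem 2 uses two textbook facts.

**(A) Law of a finite Markov chain** [5, Chapter 2]. Suppose a chain has jump rates $r(z,z')$ and total jump rate $R(z)$. Started at $z_0$, the probability that its jumps in $[0,T]$ are exactly $z_0\to z_1\to\dots\to z_L$, at times $s_1<\dots<s_L$, is
$$
\prod_{j=1}^L r(z_{j-1},z_j)\;\exp\Big(-\int_0^TR(z(t))\,dt\Big)\,ds_1\cdots ds_L,
$$
where $z(\cdot)$ is the corresponding step function.

**(B) Glivenko–Cantelli theorem.** The empirical distribution function of an i.i.d. real sequence converges uniformly to the true distribution function, almost surely.

Theorem 1 then follows from the local limit theorem, in Section 3.

## 2. Proof of Theorem 2

For $x\ge1$, an *$x$-merger* is a collision $\{x,x\}\to\{2x,0\}$. Its effect on the occupation numbers and its symmetrized record in the flow are
$$
v_x=\delta_0+\delta_{2x}-2\delta_x,\qquad
\kappa_x=\tfrac12\big(\delta_{(x,x,2x,0)}+\delta_{(x,x,0,2x)}\big).
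$$
Split $(0,t^*)$ into consecutive windows
$$
W_x=(t_{x-1},t_x],\qquad t_x=\frac{x\,t^*}{x+1},\qquad \tau_x:=|W_x|=\frac{t^*}{x(x+1)}.
$$
Let $u_x$ be the uniform law on $W_x$, and let $\theta_x(t)=u_x([0,t])$. During $W_x$ we empty level $x$ by $x$-mergers. Throughout, a quantity indexed by $x/2$ is zero when $x$ is odd.

### Step 1. The path

Level $x$ starts with mass $g(x)$ and also receives mass from level $x/2$. The number of mergers per particle needed to empty it is therefore defined recursively by
$$
a_x=\tfrac12\big(g(x)+a_{x/2}\big).
$$
The sums $S_K=\sum_{x=1}^K\sqrt x\,a_x$ satisfy $S_K\le e/2+S_K/\sqrt2$. Hence
$$
\sum_{x\ge1}\sqrt x\,a_x\le 2e. \tag{1}
$$
Define
$$
f_t=g+\sum_{x\ge1}a_x\theta_x(t)\,v_x,\qquad Q=\sum_{x\ge1}a_x\,u_x\otimes\kappa_x. \tag{2}
$$
By (1), both series converge in total variation, the first uniformly in $t$. So $f$ is continuous, and the balance equation holds term by term.

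Level $0$ only gains mass, and so does level $x\ge1$ up to time $t_{x-1}$. After that time,
$$
f_t(x)=g(x)+a_{x/2}-2a_x\theta_x(t)=2a_x\big(1-\theta_x(t)\big),\qquad t\ge t_{x-1}. \tag{3}
$$
Thus $f_t\ge0$. Each $v_x$ has total mass zero, so $f_t$ is a probability.

For $t<t^*$, the sum defining $f_t$ has finitely many nonzero terms, each of energy zero. So $f_t$ has energy $e$. For $t\ge t^*$, (3) gives $f_t=\delta_0$. This proves part 1.

### Step 2. Its cost

Let $b(x,y)=\sum_{x',y'}B(x,y,x',y')\in[0,1]$. The total mass of $Q^\pi$ is
$$
\Lambda(\pi)=\int_0^T\lambda(\pi_t)\,dt\le \frac T2,\qquad\text{where }\ \lambda(p)=\frac12\sum_{x,y}b(x,y)p(x)p(y).
$$
If $a_x>0$, then on $x$-mergers in the interior of $W_x$, (2) and (3) give
$$
\rho=\frac{dQ}{dQ^f}=\frac{a_x/\tau_x}{f_t(x)^2/(2x+1)}=\frac{2x+1}{4\tau_xa_x\,(1-\theta_x(t))^2}.
$$
The measure $Q$ has no other mass. Under $u_x$ the variable $\theta_x(t)$ is uniform on $[0,1]$, and $\int_0^1-2\log(1-\theta)\,d\theta=2$. Integrating window by window, we obtain
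$$
J(f,Q)=\Lambda(f)+\int(\log\rho-1)\,dQ=\Lambda(f)+\sum_{x\ge1}c_x(a_x), \tag{4}
$$
where $c_x$ is the continuous function on $[0,\infty)$ given by
$$
c_x(a)=a\Big(1+\log\frac{2x+1}{4\tau_xa}\Big),\qquad c_x(0)=0.
$$

For $0<a\le1$, the inequality $\log s\le s$ with $s=1/(ax^2)$ gives $0\le a\log(1/a)\le2a\log x+x^{-2}$. Since $a_x\le1$ and $(2x+1)/\tau_x$ is a polynomial in $x$,
$$
|c_x(a_x)|\le C\sqrt x\,a_x+x^{-2},
$$
with $C$ depending only on $t^*$. By (1), the series in (4) converges. This proves part 2.

### Step 3. Its probability

Fix an open set $\mathcal O\ni(f,Q)$ and $\varepsilon>0$. The functional $\Lambda$ is continuous, because $\lambda$ is bounded and continuous and Skorokhod convergence implies convergence at almost every time. Shrinking $\mathcal O$, we may assume that
$$
\Lambda<\Lambda(f)+\varepsilon\quad\text{on }\mathcal O. \tag{5}
$$
Let $(f^K,Q^K)$ be given by (2) with the sums restricted to $x\le K$. This pair lies in $\mathcal O$ for all large $K$. Fix such a $K$.

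*Prescribing the collisions.* For $1\le x\le K$, define recursively
$$
M_x=N\pi^N_0(x)+n_{x/2},\qquad n_x=\lfloor M_x/2\rfloor .
$$
By induction on $x$, we have $n_x/N\to a_x$ as $N\to\infty$. Let $E$ be the event that exactly $n_x$ $x$-mergers occur in $W_x$ for each $x\le K$, and no other collision occurs in $[0,T]$. On $E$, the sequence of states visited by $\pi^N$ is deterministic, and level $x$ holds $M_x$ particles when $W_x$ opens.

*The rates.* By symmetry between the particles, $\pi^N$ is a finite Markov chain. Its jumps are the collisions. They determine $Q^N$, since two different unordered pairs with the same sum are disjoint. The total jump rate is
$$
R(\pi^N)=\frac1N\sum_{i<j}b(\eta_i,\eta_j)\le N\lambda(\pi^N). \tag{6}
$$
When level $x$ holds $M$ particles, an $x$-merger occurs at rate
$$
\binom M2\cdot\frac1N\cdot\frac2{2x+1}=\frac{M(M-1)}{N(2x+1)}.
$$
During $W_x$ this number falls from $M_x$ to $0$ or $1$, in steps of two. So the product of the rates of the $n_x$ mergers is $M_x!/(N(2x+1))^{n_x}$.

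*The times.* The ordered merger times in $W_x$ range over a simplex of volume $\tau_x^{n_x}/n_x!$. A uniform point of this simplex is obtained by sorting $n_x$ independent samples from $u_x$. So take independent random variables $U_{x,i}\sim u_x$, for $x\le K$ and $i\ge1$, and set
$$
\hat u_x=\frac1N\sum_{i\le n_x}\delta_{U_{x,i}},\qquad
\hat\pi_t=\pi_0^N+\sum_{x\le K}\hat u_x([0,t])\,v_x,\qquad
\hat Q=\sum_{x\le K}\hat u_x\otimes\kappa_x .
$$
Integrating (A) over the product of the simplices gives the exact identity
$$
\mathbb P^N_{\eta^N}\big(E\cap\{(\pi^N,Q^N)\in\mathcal O\}\big)
=\Big(\prod_{x\le K}w_x\Big)\,
\mathbf E\Big[\exp\Big(-\int_0^TR(\hat\pi_t)\,dt\Big)\mathbf 1_{(\hat\pi,\hat Q)\in\mathcal O}\Big], \tag{7}
$$
where
$$
w_x=\frac{M_x!}{n_x!}\Big(\frac{\tau_x}{N(2x+1)}\Big)^{n_x}.
$$

*The limit.* Since $M_x\ge2n_x$,
$$
\log\frac{M_x!}{n_x!}\ge\int_{n_x}^{2n_x}\log s\,ds=n_x\big(\log(4n_x)-1\big).
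$$
This says precisely that $w_x\ge\exp(-Nc_x(n_x/N))$, a bound that also holds when $n_x=0$. Inserting it, together with (5) and (6), into (7) gives
$$
\mathbb P^N_{\eta^N}\big((\pi^N,Q^N)\in\mathcal O\big)\ge
\exp\Big(-N\Big[\Lambda(f)+\varepsilon+\sum_{x\le K}c_x(n_x/N)\Big]\Big)\,
\mathbf P\big((\hat\pi,\hat Q)\in\mathcal O\big).
$$

By (B), almost surely $\hat u_x([0,t])\to a_x\theta_x(t)$ uniformly in $t$, for each $x\le K$. (If $a_x=0$, this follows directly from $n_x/N\to0$.) Hence, almost surely, $\hat\pi\to f^K$ uniformly and $\hat Q\to Q^K$ weakly. Since $(f^K,Q^K)\in\mathcal O$, the last probability tends to $1$. Therefore
$$
\liminf_{N\to\infty}\frac1N\log\mathbb P^N_{\eta^N}\big((\pi^N,Q^N)\in\mathcal O\big)
\ge-\Lambda(f)-\varepsilon-\sum_{x\le K}c_x(a_x).
$$
Let $K\to\infty$ and then $\varepsilon\to0$. By (4), this proves part 3. ∎

## 3. Proof of Theorem 1

Take the path of Theorem 2 with $g=m_e$. It has the required energy profile, and $I(f,Q)=J(f,Q)<\infty$ because $H_e(m_e)=0$. If $m$ is a point mass, the initial configuration is deterministic and we are done.

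Otherwise $g$ has span one and variance $\sigma^2\in(0,\infty)$, since $\gamma_e<\gamma^*$. For such a law, Gnedenko's local limit theorem [6, §VII.1] states that
$$
\sup_{k\in\mathbb Z}\Big|\sigma\sqrt N\,g^{\otimes N}\Big(\sum_i\eta_i=k\Big)-\varphi\Big(\frac{k-Ne}{\sigma\sqrt N}\Big)\Big|\longrightarrow0,
$$
where $\varphi$ is the standard normal density. So, for some $c>0$ and all large $N$, the event $\{\sum_i\eta_i=\lfloor Ne\rfloor\}$ has $g^{\otimes N}$-probability at least $cN^{-1/2}$. The tilting factor is constant on this event, so conditioning $g^{\otimes N}$ on it gives $\mu_{N,e}$.

Under $g^{\otimes N}$, the variable $\Delta_N=\sum_x(\pi_0^N(x)-g(x))^2$ has mean $\frac1N\sum_xg(x)(1-g(x))\le1/N$. By Markov's inequality,
$$
\mu_{N,e}\big(\Delta_N>N^{-1/4}\big)\le\frac{N^{-3/4}}{cN^{-1/2}}\longrightarrow0 .
$$
Fix an open set $\mathcal O\ni(f,Q)$. Among the finitely many configurations with total energy $\lfloor Ne\rfloor$ and $\Delta_N\le N^{-1/4}$, let $\eta^N$ minimize $\mathbb P^N_\eta((\pi^N,Q^N)\in\mathcal O)$. For large $N$,
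$$
\mathbb P^N_{\mu_{N,e}}\big((\pi^N,Q^N)\in\mathcal O\big)\ge\tfrac12\,\mathbb P^N_{\eta^N}\big((\pi^N,Q^N)\in\mathcal O\big).
$$
The empirical measures of $\eta^N$ converge to $g$, so part 3 of Theorem 2 completes the proof. ∎
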